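\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Ranks of universal quadratic forms in large degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a universal quadratic lattice over a real cyclic or real cyclotomic field of degree $d$ has rank at least $\exp(d^{1/2-o(1)})$. Over $\Q(\sqrt{D_1},\dots,\sqrt{D_t})$ with pairwise coprime $D_j$, the rank is at least $\exp(d^{1-o(1)})$, and this exponent is best possible. These results follow from a lower bound that holds over every totally real field. It covers non-classical lattices and needs no assumption on class numbers or signatures of units.
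\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Four squares suffice to represent every positive integer, and by a theorem of Maa{\ss} \cite{Ma}, three squares suffice for the totally positive integers of $\Q(\sqrt5)$. Siegel \cite{Si} showed that over any other totally real field $F$, some totally positive integer is not a sum of integral squares. Still, it follows from the work of Hsia--Kitaoka--Kneser \cite{HKK} that $F$ always admits a \emph{universal} lattice, i.e., a totally positive definite quadratic $\co_F$-lattice that represents all of $\co_F^+$. The basic problem is to understand the minimal rank $m(F)$ of such a lattice.

Much of the work on this problem has been guided by Kitaoka's Conjecture that rank $3$ occurs for only finitely many fields. Among real quadratic fields, Chan--Kim--Raghavan \cite{CKR} found all those with a classical universal ternary form. Kim--Kim--Park \cite{KKP} proved that only finitely many satisfy $m(F)\le7$, whereas infinitely many have a universal form of rank $8$ by B.~M.~Kim \cite{Ki}. Kala--Kr\'asensk\'y--Park--Yatsyna--\.Zmija \cite{KK+} then made the finiteness explicit and showed that $m(F)=3$ for at most $13$ real quadratic fields. In a fixed higher degree, $m(F)$ is known to be large in many families, see, e.g., \cite{Ya1,KS,KT,KM,Man,Ol}, and it is unbounded in each degree $d\ge2$ \cite{Ya2}.

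Far less is known when the degree grows. Kala--Yatsyna \cite{KY2} and Kr\'asensk\'y \cite{Kr} excluded classical universal ternary forms over real cyclotomic fields of degree greater than $2$. Very recently, Kala--Kominers--Oller--Yatsyna \cite{KKOY} did so over all totally real fields of degree greater than $2$. They note that the corresponding questions for other small ranks are wide open. There is also a bound of Daans--Kala--Man--Widmer--Yatsyna \cite{DK+}, by which $m(F)$ is large whenever $F$ has many square classes of totally positive units.

\medskip

We show that in the most familiar families of fields, $m(F)$ grows much faster than any power of the degree. Let $\omega(n)$ denote the number of primes dividing $n$.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for every totally real field $F$ of degree $d\ge2$.
\begin{enumerate}
\item If $F/\Q$ is cyclic, then $\log m(F)\ge c\,2^{-\omega(d)/2}\sqrt{d/\log d}$.
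\item If $F=\Q(\zeta_n+\zeta_n^{-1})$, then $\log m(F)\ge c\,4^{-\omega(n)}\sqrt{d/\log d}$.
\item If $F=\Q(\sqrt{D_1},\dots,\sqrt{D_t})$ with pairwise coprime squarefree integers $D_j>1$, then $\log m(F)\ge c\,d\exp(-5t^{3/4})/\sqrt t$.
\item If $F$ is a compositum of fields with pairwise coprime discriminants, each of which is cyclic or has degree at most $8$, then $\log m(F)\ge c\,d^{1/10}/\sqrt{\log d}$.
\end{enumerate}
In particular, as $d\to\infty$, we have $m(F)\ge\exp(d^{1/2-o(1)})$ in cases $(1)$ and $(2)$, and $m(F)\ge\exp(d^{1-o(1)})$ in case $(3)$.
\end{thm}

The bounds are uniform in the discriminant, and the lattices need not be free or classical. Together with an easy upper bound, part (3) determines the order of growth in the standard multiquadratic tower.

\begin{cor}\label{cor:tower}
Let $F=\Q(\sqrt2,\sqrt3,\sqrt5,\dots,\sqrt{p_t})$, where $p_t$ is the $t$th prime, and let $d=2^t$. Then $m(F)=\exp(d^{1+o(1)})$ as $t\to\infty$.
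\end{cor}

We deduce Theorem \ref{thm:main} from an inequality for arbitrary totally real fields. View $F$ as a subset of $\R^d$ via its embeddings, and let $\co_F^\vee$ be the codifferent. A box $\prod_i[0,s_i]$ is \emph{covering} if its translates by $\co_F$ cover $\R^d$. We define the \emph{width} of $F$ as
\[
W(F)=\inf\Bigl\{\sum_{i=1}^d s_i|\mu_i| \;:\; \prod_i[0,s_i]\text{ is covering},\ 0\ne\mu\in\co_F^\vee\Bigr\}.
\]
In other words, $W(F)$ is the infimum of the lattice widths of covering boxes.

\begin{thm}\label{thm:width}
Every totally real field $F$ of degree $d\ge2$ satisfies
\[
\log m(F)\ge10^{-6}\,\frac{d}{W(F)}.
\]
\end{thm}

We always have $1\le W(F)\le128d$ (Remark \ref{rem:limit}), and Theorem \ref{thm:width} exponentiates any saving over this upper bound. A variant of the argument gives a bound in terms of arithmetic invariants.

\begin{thm}\label{thm:different}
There is an absolute constant $c>0$ with the following property. Let $F$ be a totally real field of degree $d\ge2$, discriminant $\Delta$, and root discriminant $\delta=\Delta^{1/d}$. Let $\nu$ be the least norm of an integral ideal in the ordinary ideal class of the different, and put $M=(\sqrt\Delta/\nu)^{1/d}$. Then
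\[
\log m(F)\ge c\min\Bigl\{\log M,\ \sqrt{d\log M/\log\delta}\Bigr\}.
\]
In particular, if the different is principal, e.g., if $\co_F$ is monogenic, then
\[
m(F)\ge\min\bigl\{\delta,\ee^{\sqrt d}\bigr\}^{c/2}.
\]
\end{thm}

Here $M>1$ by Minkowski's bound.

\medskip

Our starting point is the method of Yatsyna \cite{Ya1} and Kala--Tinkov\'a \cite{KT}. For a totally positive $\mu\in\co_F^\vee$, it turns a universal lattice $(L,Q)$ into the positive definite $\Z$-lattice $(L,\Tr(\mu Q))$, and compares the number of its minimal vectors with the number of $\alpha\in\co_F^+$ such that $\Tr(\mu\alpha)=1$. Kala--Melistas \cite{KM} and Oller \cite{Ol} obtained bounds of this kind for fields whose codifferent has a totally positive generator. We work with traces that grow with $d$. To count the corresponding vectors, we use the polynomial method for few-distance sets \cite{LRS}, which Regev--Stephens-Davidowitz \cite{RS} applied to integral lattices.

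The main obstacle is that small elements of $\co_F^\vee$ are rarely totally positive, and units of the required signature may not exist. We therefore allow $\Tr(\mu Q)$ to be \emph{indefinite}. By \cite{DK+}, if $L$ has small rank, then a unit corrects the signs of $\mu$ at all but a few embeddings. We then represent a family of elements that forms an error-correcting code at the good embeddings. The differences of the representing vectors are so long there that the negative part of $\Tr(\mu Q)$ cannot cancel the positive part, and this is all that the polynomial method requires.

This argument occupies Sections \ref{sec:count} and \ref{sec:width}. In Section \ref{sec:fields}, we estimate widths and prove Theorem \ref{thm:main} and Corollary \ref{cor:tower}. Theorem \ref{thm:different} is proved in Section \ref{sec:different}. Let us stress that we do not prove that $m(F)$ grows with the degree for all totally real fields. In particular, our inequalities give no growth in families of bounded root discriminant.

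\section{Preliminaries}

For $x\in\R^d$, we write $\|x\|_1$, $\|x\|_2$, $\|x\|_\infty$ for the usual norms. Products and quotients of vectors are taken coordinatewise. The notation $f\ll g$ means that $f\le Cg$ with an absolute constant $C$. We shall often use the bound $\binom ab\le(\ee a/b)^b$.

\subsection{Number fields}

Throughout, $F$ is a totally real field of degree $d\ge2$ with embeddings $\sigma_1,\dots,\sigma_d$, trace $\Tr$, norm $\Nm$, and discriminant $\Delta$. We identify $x\in F$ with the vector of its conjugates $x_i=\sigma_i(x)$. Then $\co_F$ is a lattice in $\R^d$ of covolume $\sqrt\Delta$, and its dual lattice is
\[
\co_F^\vee=\{\mu\in F:\Tr(\mu\co_F)\subset\Z\},
\]
the inverse of the different. The \emph{signature} of $x\in F^\times$ is $\sgn(x)=(\sgn x_i)_i\in\{\pm1\}^d$. We denote the totally positive integers by $\co_F^+$, the units by $U$, and the totally positive units by $U^+$. As $|U/U^2|=2^d$, the index of $\sgn(U)$ in $\{\pm1\}^d$ equals $|U^+/U^2|$.

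\subsection{Quadratic lattices}

A \emph{quadratic $\co_F$-lattice} of rank $r$ is a finitely generated torsion-free $\co_F$-module $L$ with a quadratic form $Q$ on the $r$-dimensional $F$-space $L\otimes_{\co_F}F$ such that $Q(L)\subset\co_F$. It is \emph{universal} if $Q(L\setminus\{0\})=\co_F^+$. The nonzero values of a lattice of rank $1$ lie in one square class, so $m(F)\ge2$.

If $L$ is universal, then $L\otimes_\Z\R$ is the direct sum of $d$ Euclidean spaces of dimension $r$, one for each embedding. The $i$th component of $v\in L$ has length
\[
|v|_i=\sqrt{\sigma_i(Q(v))}.
\]

We call a set $I\subset\{1,\dots,d\}$ \emph{correcting} if every element of $\{\pm1\}^d$ agrees outside $I$ with the signature of a unit. Supersets of correcting sets are correcting.

\begin{lem}\label{lem:units}
If $F$ admits a universal lattice of rank $r$, then there is a correcting set $I$ with $2^{|I|}\le2r$.
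\end{lem}

\begin{proof}
By \cite[Theorem 3.2]{DK+}, a totally positive definite quadratic $\co_F$-lattice of rank $r\ge2$ represents at most $2r-2$ classes of $U^+/U^2$. Hence the $\mathbb F_2$-vector space $\{\pm1\}^d/\sgn(U)$ has at most $2r$ elements. It is spanned by the $d$ signatures with exactly one negative entry. Choose a basis among them, and let $I$ be the set of the positions of their negative entries.
\end{proof}

\section{Counting with an indefinite trace form}\label{sec:count}

The usual polynomial bound for few-distance sets (cf.\ \cite{LRS,RS}) does not depend on the signature of the form.

\begin{lem}\label{lem:poly}
Let $q$ be any quadratic form on $\R^N$, and let $T$ be a positive integer. If $v_1,\dots,v_s\in\R^N$ satisfy $q(v_a-v_b)\in\{1,\dots,T\}$ for all $a\ne b$, then $s\le\binom{N+1+T}{T}$.
\end{lem}

\begin{proof}
The function $P_a(z)=\prod_{j=1}^T(q(z-v_a)-j)$ vanishes at $v_b$ exactly when $b\ne a$. Thus $P_1,\dots,P_s$ are linearly independent. Since $q(z-v_a)$ is an affine function of $z_1,\dots,z_N$ and $q(z)$, each $P_a$ is a polynomial of degree at most $T$ in these $N+1$ quantities. Such polynomials form a space of dimension $\binom{N+1+T}{T}$.
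\end{proof}

\begin{prop}\label{prop:count}
Assume that $F$ admits a universal lattice of rank $r$. Let $I$ be a correcting set and $0\ne\mu\in\co_F^\vee$. Then there is $\tau\in\{\pm1\}^d$, with $\tau_i=1$ for $i\notin I$, that has the following property.

Let $w_1,\dots,w_d>0$, and let $X\subset\mu\co_F$ be a set such that
\begin{enumerate}
\item $0<\tau_ix_i\le w_i$ for all $x\in X$ and all $i$, and
\item for all distinct $x,x'\in X$,
\[
\sum_{i\notin I}\Bigl(\sqrt{x_i}-\sqrt{x_i'}\Bigr)^2>4\sum_{i\in I}w_i.
\]
\end{enumerate}
Then for every integer $T\ge\lfloor4\sum_iw_i\rfloor$ with $T\ge1$, we have $|X|\le\binom{rd+1+T}{T}$.
\end{prop}

\begin{proof}
Let $(L,Q)$ be universal of rank $r$. Choose a unit $u$ such that $u\mu$ is positive outside $I$, and put $\tau=\sgn(u\mu)$. The function
\[
q(v)=\Tr\bigl(u\mu Q(v)\bigr)=\sum_{i=1}^d\tau_i\,|u_i\mu_i|\,|v|_i^2
\]
takes integer values on $L$, and it extends to a quadratic form on $L\otimes_\Z\R\cong\R^{rd}$.

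For $x\in X$, we have $x/(u\mu)\in\co_F^+$ by (1). So there is $v_x\in L$ with $u\mu Q(v_x)=x$, and then $|u_i\mu_i|\,|v_x|_i^2=|x_i|$ for every $i$. Let $x\ne x'$ and $z=v_x-v_{x'}$. The triangle inequality in the $i$th component gives
\[
\Bigl(\sqrt{|x_i|}-\sqrt{|x_i'|}\Bigr)^2\le|u_i\mu_i|\,|z|_i^2\le4w_i.
\]
Therefore
\[
0<\sum_{i\notin I}\Bigl(\sqrt{x_i}-\sqrt{x_i'}\Bigr)^2-4\sum_{i\in I}w_i\le q(z)\le4\sum_{i=1}^dw_i.
\]
As $q(z)$ is an integer, it lies in $\{1,\dots,T\}$, and Lemma \ref{lem:poly} applies to the vectors $v_x$.
\end{proof}

\section{Ranks and widths}\label{sec:width}

We now use a covering box to construct an exponentially large set $X$ for Proposition \ref{prop:count}.

\begin{proof}[Proof of Theorem \ref{thm:width}]
Let $r=m(F)$, let $\prod_i[0,s_i]$ be a covering box, and let $0\ne\mu\in\co_F^\vee$. Put $a_i=s_i|\mu_i|>0$ and $A=\sum_ia_i$. We have to show that $\log r\ge10^{-6}d/A$.

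The translates of $\prod_i[0,a_i]$ by $\mu\co_F$ cover $\R^d$. Equivalently, every closed box with side lengths $a_1,\dots,a_d$ contains a point of $\mu\co_F$. The sum of the coordinates maps $\mu\co_F$ into $\Z$, so $[0,A]+\Z=\R$ and $A\ge1$.

Take $I$ from Lemma \ref{lem:units}. If $|I|>d/2$, then $r^2\ge2r>2^{d/2}$ and we are done. So let $n=d-|I|\ge d/2$. Choose a maximal family $\mathcal S$ of subsets of $\{1,\dots,d\}\setminus I$ whose pairwise symmetric differences have more than $n/4$ elements. By Hoeffding's inequality, at most $2^n\ee^{-n/8}$ subsets differ from a given one in at most $n/4$ elements. Hence
\[
|\mathcal S|\ge\ee^{n/8}\ge\ee^{d/16}.
\]

Let $\tau$ be given by Proposition \ref{prop:count}, and put $h=300A/d$. For each $S\in\mathcal S$, choose $x^S\in\mu\co_F$ with
\[
\tau_ix^S_i\in
\begin{cases}
[a_i,\,2a_i]&\text{if }i\notin S,\\
[8a_i+h,\,9a_i+h]&\text{if }i\in S.
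\end{cases}
\]
Condition (1) of the proposition holds with $w_i=2a_i$ for $i\in I$ and $w_i=9a_i+h$ for $i\notin I$. If $i$ belongs to exactly one of $S,S'\in\mathcal S$, then
\[
\Bigl|\sqrt{x_i^S}-\sqrt{x_i^{S'}}\Bigr|\ge\sqrt{8a_i+h}-\sqrt{2a_i}\ge\tfrac12\sqrt{8a_i+h}\ge\tfrac12\sqrt h.
\]
So for $S\ne S'$, we have
\[
\sum_{i\notin I}\Bigl(\sqrt{x_i^S}-\sqrt{x_i^{S'}}\Bigr)^2\ge\frac d8\cdot\frac h4>8A\ge4\sum_{i\in I}w_i.
\]
Thus the elements $x^S$ are distinct and satisfy condition (2). As $4\sum_iw_i\le1236A$, we may take $T=\lfloor1236A\rfloor$, and we obtain
\begin{equation}\label{eq:count}
\frac d{16}\le T\log\frac{\ee(rd+1+T)}{T}.
\end{equation}

Put $\xi=d/T$. If $\xi\ge256$, then $(rd+1+T)/T\le r\xi+2\le2r\xi$, and \eqref{eq:count} yields
\[
\log r\ge\frac\xi{16}-\log(2\ee\xi)\ge\frac\xi{32}.
\]
If $\xi<256$, then $\log r\ge\log2\ge\xi/370$. In both cases, $\log r\ge d/(370\cdot1236A)\ge10^{-6}d/A$.
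\end{proof}

For the applications, it is convenient to replace covering boxes by short vectors. Let
\[
\kappa(F)=\inf\Bigl(\max_{1\le j\le d}\|yb_j\|_2\cdot\|\mu/y\|_1\Bigr),
\]
where the infimum is over all $y\in\R_{>0}^d$, all $\Q$-linearly independent $b_1,\dots,b_d\in\co_F$, and all nonzero $\mu\in\co_F^\vee$. The next lemma uses a randomized form of Babai's nearest plane rounding, in the spirit of Klein \cite{Kl}.

\begin{lem}\label{lem:round}
We have $W(F)\le2\kappa(F)\sqrt{\log(2d)}$. Consequently,
\begin{equation}\label{eq:kappa}
\log m(F)\gg\frac{d}{\kappa(F)\sqrt{\log d}}.
\end{equation}
\end{lem}

\begin{proof}
Fix $y,b_j,\mu$ as above, and put $e_j=yb_j$ and $\lambda=\max_j\|e_j\|_2$. Let $e_1^*,\dots,e_d^*$ be the Gram--Schmidt orthogonalization of $e_1,\dots,e_d$. These vectors are orthogonal and have length at most $\lambda$, so $\sum_j(e_j^*)_i^2\le\lambda^2$ for each $i$.

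Given $z\in\R^d$, we choose random integers $n_d,\dots,n_1$ in this order. If $\theta$ is the coefficient of $e_j^*$ in $z-\sum_{l>j}n_le_l$, we take $n_j\in\{\lfloor\theta\rfloor,\lfloor\theta\rfloor+1\}$ with expected value $\theta$. Then
\[
z-\sum_jn_je_j=\sum_j\xi_je_j^*,
\]
where, conditionally on the earlier choices, $\xi_j$ has mean $0$ and lies in an interval of length $1$. By the Azuma--Hoeffding inequality, a given coordinate of this vector exceeds $\rho$ in absolute value with probability at most $2\exp(-2\rho^2/\lambda^2)$. For $\rho=\lambda\sqrt{\log(2d)}$, this is less than $1/d$. Hence some $x\in\co_F$ satisfies $\|z-yx\|_\infty\le\rho$.

It follows that the box with sides $s_i=2\rho/y_i$ is covering, and so $W(F)\le2\rho\|\mu/y\|_1$. Now \eqref{eq:kappa} follows from Theorem \ref{thm:width}.
\end{proof}

\section{Cyclic, cyclotomic, and multiquadratic fields}\label{sec:fields}

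It remains to estimate $\kappa(F)$ for the fields of Theorem \ref{thm:main}.

\subsection{Cyclic and cyclotomic fields}

Here we take $y=(1,\dots,1)$ and use Gaussian periods. Let $\zeta=\zeta_n$ be a primitive $n$th root of unity, and put
\[
\Theta(X)=\prod_{p\mid n}(1-X^{n/p}).
\]
This polynomial vanishes at all non-primitive $n$th roots of unity. So for every $f\in\Z[X]$, we have
\begin{equation}\label{eq:theta}
\Tr_{\Q(\zeta)/\Q}\bigl(\Theta(\zeta)f(\zeta)\bigr)=\sum_{\xi^n=1}\Theta(\xi)f(\xi)\in n\Z.
\end{equation}

\begin{lem}\label{lem:periods}
If $F\subset\Q(\zeta_n)$, then $F$ is spanned over $\Q$ by elements $b\in\co_F$ with $\|b\|_2\le\sqrt n$.
\end{lem}

\begin{proof}
Let $H\subset(\Z/n\Z)^\times$ be the subgroup that fixes $F$. For an orbit $\Omega$ of $H$ on $\Z/n\Z$, put $b_\Omega=\sum_{j\in\Omega}\zeta^j\in\co_F$. The trace of $\zeta^j$ to $F$ is a multiple of some $b_\Omega$, so these elements span $F$. Each embedding of $F$ is induced by $|H|$ residues modulo $n$, and therefore
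\[
\|b_\Omega\|_2^2\le\frac1{|H|}\sum_{a\in\Z/n\Z}\Bigl|\sum_{j\in\Omega}\zeta^{aj}\Bigr|^2=\frac{n|\Omega|}{|H|}\le n.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:cyclic}
If $F/\Q$ is cyclic, then $\kappa(F)\le2^{\omega(d)/2}\sqrt d$. If $F=\Q(\zeta_n+\zeta_n^{-1})$, then $\kappa(F)\le2\cdot4^{\omega(n)}\sqrt d$.
\end{prop}

\begin{proof}
In the cyclotomic case, $\mu=2\Theta(\zeta)\Theta(\zeta^{-1})/n$ is a nonzero element of $\co_F^\vee$ by \eqref{eq:theta}, and $\|\mu\|_1\le2\cdot4^{\omega(n)}d/n$. The claim follows from Lemma \ref{lem:periods} and $d\le n$.

Now let $F$ be cyclic with Galois group $G$ and conductor $n$. For each prime $\ell\mid d$, choose $g_\ell\in G$ of order $\ell$. Put
\[
D=\prod_{\ell\mid d}(1-g_\ell),\qquad D^*=\prod_{\ell\mid d}(1-g_\ell^{-1}),\qquad\eta=\Tr_{\Q(\zeta)/F}(\zeta),\qquad\mu=\frac{D\eta}{n},
\]
where $D,D^*\in\Z[G]$ act additively on $F$.

We first show that $\mu\in\co_F^\vee$. Let $p\mid n$ be a prime. As $F\not\subset\Q(\zeta_{n/p})$, the automorphisms $\zeta\mapsto\zeta^a$ with $a\equiv1\pmod{n/p}$ restrict to a nontrivial subgroup of $G$. Since $G$ is cyclic, this subgroup contains some $g_\ell$. These automorphisms act trivially on $\Z[\zeta]/(1-\zeta^{n/p})$, so $1-\zeta^{n/p}$ divides $D^*x$ for every $x\in\co_F$. The ideals $(1-\zeta^{n/p})$ are pairwise coprime, and thus $D^*x\in\Theta(\zeta)\Z[\zeta]$. By \eqref{eq:theta},
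\[
\Tr(x\cdot D\eta)=\Tr(D^*x\cdot\eta)=\Tr_{\Q(\zeta)/\Q}(\zeta\cdot D^*x)\in n\Z,
\]
as we wanted.

Next, view a character $\chi$ of $G$ as a Dirichlet character modulo $n$, with Gauss sum $\mathfrak g(\chi)=\sum_a\chi(a)\zeta^a$. Recall that $|\mathfrak g(\chi)|\le\sqrt n$, with equality if $\chi$ is primitive. We have
\[
\sum_{g\in G}\chi(g)\,g(D\eta)=\chi(D^*)\,\mathfrak g(\chi).
\]
A faithful character is primitive and satisfies $\chi(D^*)\ne0$, so $\mu\ne0$. The element $D^*$ has exactly $2^{\omega(d)}$ nonzero coefficients, all equal to $\pm1$. Using Parseval's identity twice, we get
\[
\|D\eta\|_2^2=\frac1d\sum_\chi|\chi(D^*)|^2|\mathfrak g(\chi)|^2\le2^{\omega(d)}n.
\]
Hence $\|\mu\|_1\le\sqrt d\,\|\mu\|_2\le2^{\omega(d)/2}\sqrt{d/n}$, and Lemma \ref{lem:periods} finishes the proof.
\end{proof}

Note that in the cyclic case $\Tr(\mu)=0$, so our $\mu$ is never totally positive.

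\subsection{Multiquadratic fields}

This time we choose very unequal weights $y_i$, so that $\mu/y$ has much of its mass at one embedding. To avoid distinguishing cases modulo $4$, we work over $\Z[\ii]$, where $\ii=\sqrt{-1}$.

\begin{prop}\label{prop:multi}
Let $1<D_1<\dots<D_t$ be pairwise coprime squarefree integers, and let $F=\Q(\sqrt{D_1},\dots,\sqrt{D_t})$. Then $\kappa(F)\le4\exp(5t^{3/4})$.
\end{prop}

\begin{proof}
Let $E=F(\ii)$ and $E_j=\Q(\ii,\sqrt{D_j})$. Since $\Z[\ii]$ is a principal ideal domain, we can write $\co_{E_j}=\Z[\ii]+\Z[\ii]\theta_j$. Let $\theta_j'$ be the conjugate of $\theta_j$ over $\Q(\ii)$. After a translation by $\Z[\ii]$, we may assume that $|\theta_j'|\le1$. The different of $E_j/\Q(\ii)$ is generated by $\theta_j-\theta_j'$, and its discriminant by $(\theta_j-\theta_j')^2$.

This discriminant divides $4D_j$. If $D_j$ is odd, it even divides $D_j$, because one of $\pm D_j$ is congruent to $1$ modulo $4$. So the $t$ differents are pairwise coprime. Each of them divides the different of $E/\Q$, and hence
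\[
\mu_0=\prod_{j=1}^t(\theta_j-\theta_j')^{-1}
\]
lies in the codifferent of $E$. Moreover, the discriminant of $E_j/\Q(\ii)$ is divisible by the odd part of $D_j$, as the primes of $\Z[\ii]$ that divide it ramify. Thus $\Lambda_j=|\theta_j-\theta_j'|$ satisfies $\Lambda_j\ge1$ and $\Lambda_j^2\ge D_j/2\ge j/2$.

The $d=2^t$ embeddings of $F$ correspond to the embeddings $\sigma$ of $E$ that fix $\ii$. These are given by independent choices of $\sigma(\theta_j)\in\{\theta_j,\theta_j'\}$. Define
\[
y_\sigma=\prod_{\sigma(\theta_j)=\theta_j}\Lambda_j^{-1}\prod_{\sigma(\theta_j)=\theta_j'}\Lambda_j^{-1/2}.
\]
For $S\subset\{1,\dots,t\}$, put $\theta_S=\prod_{j\in S}\theta_j$. The sums over $\sigma$ below factor over $j$. Since $|\theta_j|\le\Lambda_j+1$, we find that
\[
\sum_\sigma y_\sigma^2|\sigma(\theta_S)|^2\le\prod_j\Bigl((1+\Lambda_j^{-1})^2+\Lambda_j^{-1}\Bigr)\le\prod_j(1+4\Lambda_j^{-1})
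\]
and
\[
\sum_\sigma\frac{|\sigma(\mu_0)|}{y_\sigma}=\prod_j(1+\Lambda_j^{-1/2}).
\]

The elements $\theta_S$ and $\ii\theta_S$ span $E$ over $\Q$, so their traces to $F$ lie in $\co_F$ and span $F$. The traces of $\mu_0$ and $\ii\mu_0$ to $F$ lie in $\co_F^\vee$, and at least one of them is nonzero. As $|\sigma(\Tr_{E/F}x)|\le2|\sigma(x)|$ for all $x\in E$, we conclude that
\[
\kappa(F)\le4\exp\Bigl(\sum_j\bigl(2\Lambda_j^{-1}+\Lambda_j^{-1/2}\bigr)\Bigr)\le4\exp\Bigl(3\sum_{j=1}^t(2/j)^{1/4}\Bigr)\le4\exp(5t^{3/4}).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:tower}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1), (2), and (3) follow from \eqref{eq:kappa} and Propositions \ref{prop:cyclic} and \ref{prop:multi}. The asymptotic statements hold because $d\ge\omega(d)!$ in (1), $2d=\varphi(n)\ge\omega(n)!$ in (2), and $d=2^t$ in (3).

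For (4), it suffices to show that $\kappa(F)\le d^{9/10}$. If $K$ and $K'$ have coprime discriminants, then $\co_{KK'}=\co_K\otimes\co_{K'}$, and similarly for the codifferents. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are multiplicative on tensor products of vectors, so $\kappa(KK')\le\kappa(K)\kappa(K')$. We may thus assume that $F$ itself is cyclic or has degree at most $8$.

Suppose that $F$ is cyclic with $d\ge3$. If $\omega(d)=1$, then $2^{\omega(d)/2}\le3^{2/5}\le d^{2/5}$. Otherwise $d\ge6\cdot5^{\omega(d)-2}$, which again gives $2^{\omega(d)/2}\le d^{2/5}$. So Proposition \ref{prop:cyclic} yields the claim.

Suppose that $d\le8$. McMullen \cite{Mc} proved that a compact orbit of the positive diagonal group of determinant $1$ in the space of lattices contains a lattice whose shortest vectors span $\R^d$. The orbit of $\co_F$ is compact by Dirichlet's unit theorem, so some $y\co_F$ has this property. The product of the lengths of shortest vectors in $y\co_F$ and in its dual $y^{-1}\co_F^\vee$ is at most the Hermite constant $\gamma_d$. Hence $\kappa(F)\le\gamma_d\sqrt d$. For $d=2,\dots,8$, we have $\gamma_d^d=\frac43,2,4,8,\frac{64}3,64,256$, see \cite[Chapter 1]{CS}. In each case $\gamma_d\le d^{1/3}$, and so $\kappa(F)\le d^{5/6}$.
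\end{proof}

For Corollary \ref{cor:tower}, a crude upper bound is enough. The use of Minkowski's theorem in its proof follows Kala--Yatsyna \cite{KY1}.

\begin{lem}\label{lem:upper}
We have $m(F)\le2^{d+2}+4^d\Delta^2$.
\end{lem}

\begin{proof}
If $\alpha\in\co_F^+$ and $\Nm(\alpha)>\Delta$, then Minkowski's theorem gives a nonzero $x\in\co_F$ with $\alpha-x^2\in\co_F^+$. This step lowers the trace. By induction, every $\alpha\in\co_F^+$ equals $\gamma+\beta$, where $\gamma\in\co_F^+$ has norm at most $\Delta$ and $\beta$ is a sum of squares in $\co_F$.

There are at most $\zeta_F(2)\Delta^2\le2^d\Delta^2$ ideals of norm at most $\Delta$. Hence $\gamma$ lies in one of at most $4^d\Delta^2$ classes modulo $U^2$, and we use one variable for each class.

Write $\beta$ as a sum of as many nonzero squares as possible; their number is bounded by $\Tr(\beta)$. If two of the terms $x^2,x'^2$ had $x\equiv x'\pmod2$ and $x\ne\pm x'$, then
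\[
x^2+x'^2=2\Bigl(\frac{x+x'}2\Bigr)^2+2\Bigl(\frac{x-x'}2\Bigr)^2
\]
would give a longer sum. So at most $2^d$ distinct squares occur. By Lagrange's theorem applied to their multiplicities, $\beta$ is a sum of $4\cdot2^d$ squares.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tower}]
The lower bound is Theorem \ref{thm:main}(3). The order $\Z[\sqrt2,\dots,\sqrt{p_t}]$ has root discriminant $\prod_j2\sqrt{p_j}=\exp(O(t\log t))$, so $\log m(F)\ll dt\log t=d^{1+o(1)}$ by Lemma \ref{lem:upper}.
\end{proof}

\section{The class of the different}\label{sec:different}

To prove Theorem \ref{thm:different}, we work with traces of size about $d$ and exploit the density of the lattice $\mu\co_F$. We need a transference result with no logarithmic loss. As in Banaszczyk's work \cite{Ba}, it comes from Poisson summation.

\begin{lem}\label{lem:poisson}
Let $\Gamma\subset\R^d$ be a lattice and $a>0$. Assume that $\prod_i|z_i|\ge a^d$ for every nonzero $z$ in the dual lattice $\Gamma^*$. Then every translate of the cube $[0,128/a]^d$ contains a point of $\Gamma$.
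\end{lem}

\begin{proof}
By scaling, we may assume that $a=1$. Put $s=64$ and $f(x)=\prod_i\max\{0,1-|x_i|/s\}$. For $0\ne z\in\Gamma^*$, we have
\[
\frac{\widehat f(z)}{\widehat f(0)}=\prod_i\Bigl(\frac{\sin\pi sz_i}{\pi sz_i}\Bigr)^2\le\prod_i|sz_i|^{-1/2}\min\{1,|z_i|^{-3/2}\}\le8^{-d}\prod_i\min\{1,|z_i|^{-3/2}\}.
\]
By the assumption, each cube $n+[0,1)^d$ with $n\in\Z^d$ contains at most one point of $\Gamma^*$. Therefore
\[
\sum_{0\ne z\in\Gamma^*}\frac{\widehat f(z)}{\widehat f(0)}\le8^{-d}\Bigl(2+2\sum_{j\ge1}j^{-3/2}\Bigr)^d<1.
\]
So the Fourier series of the continuous periodic function $p\mapsto\sum_{x\in\Gamma}f(x-p)$ converges absolutely, and its constant term exceeds the sum of the absolute values of all other terms. The function is thus positive everywhere, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:different}]
Let $r=m(F)$ and $k=\lfloor\log_2(2r)\rfloor$, so that $2\le k\le3\log r$. As $M\le\sqrt\delta$, the minimum in the theorem is at most $\sqrt d$. By decreasing $c$, we may therefore assume that $k\le\sqrt d$ and that $d$ exceeds any given absolute constant. By Lemma \ref{lem:units}, there is a correcting set $I$ with $|I|=k$. Put
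\[
K=\lfloor\ee^{d/k}\rfloor,\qquad\text{so that}\qquad K^k\le\ee^d,\qquad\log K\ge\frac d{2k}\ge\frac{\sqrt d}2.
\]

Choose a nonzero $\mu\in\co_F^\vee$ with $|\Nm(\mu)|$ minimal. Then $|\Nm(\mu)|=\nu/\Delta$, so $\mu\co_F$ has covolume $M^{-d}$. By minimality, the nonzero elements of its dual lattice $\mu^{-1}\co_F^\vee$ have norm at least $1$ in absolute value. Let $\phi:\R^d\to\R^d$ multiply the coordinates in $I$ by $K^3$ and fix the others, and put $\Gamma=\phi(\mu\co_F)$. This lattice has the following properties:
\begin{itemize}
\item Its covolume is at most $(\ee^3/M)^d$.
\item Every nonzero $x\in\Gamma$ satisfies $\prod_i|x_i|\ge1/\Delta$, and hence $\|x\|_\infty\ge1/\delta$.
\item Every translate of $[0,\rho]^d$ meets $\Gamma$, where $\rho=128\ee^3$. This is Lemma \ref{lem:poisson} with $a=\ee^{-3}$.
\end{itemize}

We first find many well-separated points of $\Gamma$. Let $N(s)=|\Gamma\cap[-s,s]^d|$. Some translate of the unit cube contains at least $(M/\ee^3)^d$ points of $\Gamma$. Subtracting one of them from all of them shows that $N(1)\ge(M/\ee^3)^d$. On the other hand, $N(K^{-J})=1$ for $J=\lfloor\log\delta/\log K\rfloor+1$. So there is an integer $0\le j<J$ with
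\[
\frac{N(K^{-j})}{N(K^{-j-1})}\ge\Bigl(\frac M{\ee^3}\Bigr)^{d/J}.
\]
Take a maximal subset of $\Gamma\cap[-K^{-j},K^{-j}]^d$ whose points have pairwise $\|\cdot\|_\infty$-distances greater than $K^{-j-1}$. Its size is at least the quotient above. Multiplying it by the integer $K^j$, we obtain a subset of $\Gamma\cap[-1,1]^d$ with pairwise distances greater than $1/K$.

Now divide $[-1,1]$ into $2K$ intervals of length $1/K$, and sort these points according to the intervals that contain their coordinates in $I$. There are $(2K)^k\le(2\ee)^d$ classes, so one class $Y$ satisfies
\begin{equation}\label{eq:Y}
|Y|\ge(2\ee)^{-d}(M/\ee^3)^{d/J}.
\end{equation}
Any two points of $Y$ differ by more than $1/K$ in some coordinate outside $I$.

Let $\tau$ be given by Proposition \ref{prop:count}, and choose $p\in\Gamma$ with $2\le\tau_ip_i\le2+\rho$ for all $i$. Put $X=\phi^{-1}(p+Y)\subset\mu\co_F$ and $R=\rho+3$. Then condition (1) of the proposition holds with $w_i=R/K^3$ for $i\in I$ and $w_i=R$ for $i\notin I$. For distinct $x,x'\in X$, we have
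\[
\sum_{i\notin I}\Bigl(\sqrt{x_i}-\sqrt{x_i'}\Bigr)^2\ge\sum_{i\notin I}\frac{(x_i-x_i')^2}{4R}\ge\frac1{4RK^2}>\frac{4kR}{K^3},
\]
since $K>16R^2k$ for large $d$. This is condition (2). Taking $T=\lceil4Rd\rceil$, we obtain
\[
\log|Y|=\log|X|\le T\log\frac{\ee(rd+1+T)}T\ll d\log r.
\]
Comparing this with \eqref{eq:Y} and using $r\ge2$, we conclude that
\[
\log M\ll J\log r\ll\log r+\frac{(\log r)^2\log\delta}d.
\]
One of the two terms on the right is $\gg\log M$, which proves the first assertion. If the different is principal, then $\nu=1$ and $M=\sqrt\delta$, and the second assertion follows. Finally, if $\co_F=\Z[\theta]$ and $f$ is the minimal polynomial of $\theta$, then the different is generated by $f'(\theta)$.
\end{proof}

We finish by describing the limits of the method.

\begin{remark}\label{rem:limit}
With $M$ as in Theorem \ref{thm:different}, we have
\[
\max\{1,d/M\}\le W(F)\le128d.
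\]
We saw that $W(F)\ge1$ in the proof of Theorem \ref{thm:width}. A covering box has volume at least $\sqrt\Delta$, so $W(F)\ge d/M$ by the AM--GM inequality. The upper bound follows from Lemma \ref{lem:poisson} applied to $\mu\co_F$, where $|\Nm(\mu)|$ is minimal.

As $M\le\sqrt\delta$, the lower bound for $\log m(F)$ in Theorem \ref{thm:width} never exceeds $\sqrt\delta$. Real cyclotomic fields have $\delta\le n=d^{1+o(1)}$. So the exponent $1/2$ in Theorem \ref{thm:main}(2) cannot be improved by a better estimate of the width, whereas Lemma \ref{lem:upper} gives only $m(F)\le\exp(d^{1+o(1)})$ for these fields.
\end{remark}

In view of Theorem \ref{thm:main}(3), it is natural to ask whether exponential growth is the general rule.

\begin{quest}
Is there an absolute constant $c>0$ such that $m(F)\ge\ee^{cd}$ for every totally real field $F$ of degree $d$?
\end{quest}

\end{document}
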